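\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Jellyfish exist in every order, and some are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}
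\maketitle

\begin{abstract}
For every $m\ge1$, each of the elastic, curve diffusion and ideal flows has infinitely many closed homothetic solutions with symmetry group $D_m$. For curve diffusion, every turning number compatible with the symmetry occurs. The elastic flow also has infinitely many geometrically distinct dynamically stable expanders, which disproves two conjectures of Andrews and Wheeler.
\end{abstract}

\section{Introduction}

\subsection{Three flows and their homothetic solutions}

Identify $\R^2$ with $\C$ and put $z\times w=\Im(\bar zw)$. For an immersed curve $\gamma$, a prime denotes the derivative in arc-length $s$. We write $T=\gamma'=e^{i\theta}$, $\nu=iT$ and $k=\theta'$. The free elastic flow, the curve diffusion flow and the ideal flow are, in this order,
\[
\partial_t\gamma=-(k''+\tfrac12k^3)\nu,\qquad
\partial_t\gamma=-k''\nu,\qquad
\partial_t\gamma=(k''''+k^2k''-\tfrac12kk'^2)\nu .
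\]
The functions $h=\gamma\times T=-\gamma\cdot\nu$ and $a=\gamma\cdot T$ satisfy
\begin{equation}\label{eq:ha}
h'=ka,\qquad a'=1-kh .
\end{equation}
A \emph{profile} is a curve that solves, for some $\sigma>0$, one of
\begin{align}
k''+\tfrac12k^3&=\sigma h,\tag{E}\label{E}\\
k''&=-\sigma h,\tag{C}\label{C}\\
k''''+k^2k''-\tfrac12kk'^2&=-\sigma h.\tag{I}\label{I}
\end{align}
These equations describe elastic expanders, curve diffusion shrinkers and ideal expanders centred at the origin.

Circles solve \eqref{E}, and all their covers are stable (see \cite{MW25,AW25}, and \cite{MW26} for a wider family of flows). Bernoulli's lemniscate solves both \eqref{C} and \eqref{E} (see \cite{EGMWW15,MW25}). The first further closed profiles are due to Andrews and Wheeler \cite{AW26}, who named their elastic expanders \emph{jellyfish}. Their Theorems 1.1--1.3 state that each flow has a closed profile with dihedral symmetry of order $m$ whenever $m$ exceeds an unspecified threshold $m_0$. Here we remove the threshold.

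\subsection{Main results}

Let $D_m$ be the dihedral group with $2m$ elements, so that $D_1$ is generated by one reflection.

\begin{theorem}\label{thm:main}
For each of the three flows and every $m\ge1$, there are infinitely many pairwise non-similar closed profiles whose symmetry group is exactly $D_m$.
\end{theorem}

This follows from the next three theorems, which also prescribe the turning number. A closed curve has \emph{type} $(\omega,m)$ if it is not a multiple cover, its turning number is $\omega\ge0$, and its symmetry group is exactly $D_m$. For a profile of type $(\omega,m)$, either $\gcd(\omega,m)=1$ or $(\omega,m)=(0,2)$; see Lemma~\ref{lem:glue}. The lemniscate has type $(0,2)$.

\smallskip
\noindent\textbf{Jellyfish expanders for the free elastic flow.}
These are long trains of waves running along a slowly precessing ellipse.

\begin{theorem}\label{thm:E}
There is a constant $C_0$ such that an elastic expander of type $(\omega,m)$ exists for every coprime pair with $\omega/m\ge C_0$.
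\end{theorem}

\noindent\textbf{Spiral shrinkers for the curve diffusion flow.}
These consist of tight coils joined by approximate Euler spirals. Together with the lemniscate they realise every possible type.

\begin{theorem}\label{thm:C}
For every coprime pair $\omega\ge0$, $m\ge1$ there are infinitely many pairwise non-similar curve diffusion shrinkers of type $(\omega,m)$.
\end{theorem}

\noindent\textbf{Jellyfish expanders for the ideal flow.}
The ideal flow has a stationary wave, and this can be bent in the same way as an elastica.

\begin{theorem}\label{thm:I}
Let $\omega$ and $m$ be coprime. If $\omega/m>7/2$, there are infinitely many pairwise non-similar ideal expanders of type $(\omega,m)$. If $\omega/m>0$ is sufficiently small, there is an ideal expander of type $(\omega,m)$, and it is embedded when $\omega=1$.
\end{theorem}

\noindent\textbf{Stable jellyfish.}
As in \cite{AW26}, a closed curve is \emph{dynamically stable} if the flow from every curve in some smooth neighbourhood of it converges to it modulo similarities. Conjecture 1.4(b) of \cite{AW26} predicts that for the elastic flow only covers of circles and of the lemniscate are stable. Conjecture 1.5 there predicts that a generic elastic flow converges to one of these.

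\begin{theorem}\label{thm:S}
Every cover of Bernoulli's lemniscate is dynamically stable for the elastic flow. Moreover, there is $c_0>0$ such that a dynamically stable elastic expander of type $(\omega,m)$ exists for every coprime pair with $0<\omega/m<c_0$.
\end{theorem}

So the prediction about the lemniscate is right, but both conjectures fail for the elastic flow, in every non-zero turning number.

\subsection*{The method}

From \cite{AW26} we take the reduction to fundamental arcs, dihedral gluing, and the use of Euler's rectangular elastica as a building block. The arcs there are perturbations of one fixed arc, so their total angles fill only a short interval. This is the source of $m_0$. We instead follow arcs through a large number of oscillations, and prescribe the angle by a topological argument. The stable jellyfish are perturbations of the lemniscate, whose linearised profile equation turns out to reduce to a Hill equation.

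Section~\ref{sec:glue} collects the common tools. Theorems~\ref{thm:E}--\ref{thm:S} are proved in Sections~\ref{sec:E}--\ref{sec:S}, which are independent of one another and each have their own notation.

\begin{remark}
We do not use the theorems of \cite{AW26}. This matters for the ideal flow, where we could not confirm one step. In the notation of \cite[Section 4]{AW26}, the equation $\Phi=0$ gives $G(\alpha,\eps,b,L)=G(0,\eps,b,L)$, whereas gluing needs $G=0$. We find $G(0,\eps,b,\pi)=\frac{5\pi}4b^2+O(b^3)$.
\end{remark}

\subsection*{Open questions and outlook}

We do not know whether every coprime pair is the type of an elastic or an ideal expander. For these two flows we reach all positive ratios $\omega/m$ outside a compact subinterval of $(0,\infty)$. In particular our examples with small $m$ have large turning number. We have not estimated $c_0$ or $C_0$. The classification of stable elastic expanders is also open.

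\section{Fundamental arcs and dihedral gluing}\label{sec:glue}

The \emph{state} of a profile is $(h,a,k,k')$, with $k''$ and $k'''$ appended in the case of \eqref{I}. By \eqref{eq:ha} it solves an autonomous polynomial system, and it determines the curve up to rotation. This system is reversed by the involution that changes the signs of $a$ and of the odd derivatives of $k$. A \emph{seam} is a point of the curve at which the state is fixed by this involution.

A \emph{fundamental arc} is a profile on $[0,L]$ with seams at both ends. Its \emph{angle} is $\Theta=\int_0^Lk\,ds$. By reversibility and uniqueness it extends to a profile on $\R$ that is symmetric in the normal line at each seam. The extension has $2L$-periodic state, and $\gamma(s+2L)=e^{2i\Theta}\gamma(s)$.

\begin{lemma}\label{lem:glue}
\textup{(a)} Let a fundamental arc have angle $\pi\omega/m$ with $\gcd(\omega,m)=1$, and let $2L$ be the least period of its state. If $\omega=0$, assume also that $k(s_0-s)\equiv-k(s)$ holds for no $s_0$. Then the extension is a closed profile of type $(\omega,m)$.

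\textup{(b)} If a profile has type $(\omega,m)$, then $\gcd(\omega,m)=1$ or $(\omega,m)=(0,2)$.
\end{lemma}

\begin{proof}
Profiles are analytic. Hence a rotation $g$ preserving the image of a closed profile satisfies $g\gamma(s)=\gamma(s_0\pm s)$ for some $s_0$, and then $k(s)=\pm k(s_0\pm s)$. The minus sign forces $\omega=0$, and makes $g$ a half-turn, because $g$ reverses $T(s_0/2)$.

(a) The least period of $\gamma$ is $2mL$, so the turning number is $\omega$. The minus sign is excluded, so $s_0$ is a period of $k$. Now $k$ determines $h$ by the profile equation, and then $a$ by \eqref{eq:ha}. Thus $s_0\in2L\Z$, and there are exactly $m$ rotational symmetries. There is also a reflection.

(b) Suppose the minus sign never occurs. Then the shift by one $m$th of the length generates the rotation group. It turns $T$ by $2\pi\omega/m$, so this angle has order $m$.
\end{proof}

We use two standard tools. The first is the Poincar\'e--Miranda theorem \cite{K97}: a continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for each $i$, its $i$th component has opposite signs on the two $i$th faces.

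The second is first-order averaging \cite[Chapter 2]{SVM07}. Let $F$ be smooth and periodic in $\tau$, and let $\dot z=\eps(F(z,\tau)+O(\eta))$ and $\dot\tau=1+O(\eta)$, with $\eps,\eta$ small. Then for times $O(1/\eps)$, $z$ stays within $O(\eps+\eta)$ of the solution of the $\tau$-averaged equation. This is uniform as long as the averaged solution stays in a compact set.

\section{Jellyfish expanders of every order}\label{sec:E}

\subsection{Slowly modulated elasticae}

Let $c(\tau)$ solve $c_{\tau\tau}=-\frac12c^3$ with $c(0)=1$, $c_\tau(0)=0$, and let $2\ell$ be its period. Put $S=-2c_\tau$ and $\vartheta=\int_0^\tau c$. Then
\[
S_\tau=c^3,\qquad S^2=1-c^4,\qquad e^{i\vartheta}=c^2+iS,
\]
and $\vartheta=S=0$ on $\ell\Z$. Write $\av{\cdot}$ for the mean in $\tau$, and $\mu=\av{c^2}$. We have $\av{Sc^n}=0$ for all $n$. Taking the mean of $(c^nS)_\tau$ gives
\begin{equation}\label{eq:moments}
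\av{c^4}=\tfrac13,\qquad \av{c^6}=\tfrac35\mu,\qquad \av{c^8}=\tfrac5{21},\qquad \av{c^{10}}=\tfrac7{15}\mu .
\end{equation}

Set $\lambda=2/(3\mu)$ and $\sigma=\lambda\eps^2$. Where $(k,k')\ne0$, introduce variables $A>0$, $\tau$, $\psi$, $P$, $\Gamma$ by
\[
k=Ac(\tau),\quad k'=A^2c_\tau(\tau),\quad \theta=\psi+\vartheta(\tau),\quad P=Ae^{i\psi},\quad \Gamma=\lambda\eps\gamma .
\]
Since $A^4=k^4+4k'^2$, equation \eqref{E} becomes
\[
A'=-\sigma hS/A,\qquad \tau'=A-2\sigma hc/A^2,\qquad \psi'=2\sigma hc^2/A^2 .
\]
In the time $dt=A\,ds$, the point $(\Gamma,P,\tau)$ therefore follows the vector field $\partial_\tau+\eps\SD$, where
\[
\SD=\SU+\ST,\qquad \SU=\frac{\Gamma\times T}{A^3}\,\SV,\qquad
\SV=-2c\,\partial_\tau-SA\,\partial_A+2c^2\partial_\psi,\qquad
\ST=\frac\lambda A\,T\cdot\nabla_\Gamma .
\]
If $\Gamma=e^{i\psi}(X+iY)$, then $\Gamma\times T=XS-Yc^2$. By \eqref{eq:moments},
\[
\av{\SD\Gamma}=\tfrac23A^{-2}P,\qquad \av{\SD P}=-\tfrac23A^{-2}\Gamma .
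\]
So the averaged system is a harmonic oscillator in the time $du=\frac23\eps A^{-2}dt$. We use the local coordinates
\begin{equation}\label{eq:ellipse}
\Gamma=e^{i\alpha}(R\cos u+iB\sin u),\qquad P=e^{i\alpha}(-R\sin u+iB\cos u),\qquad 0<B<R .
\end{equation}
The averaged system has the first integrals
\[
E=|\Gamma|^2+|P|^2=R^2+B^2,\qquad J=\Gamma\times P=RB,\qquad Z=\Gamma^2+P^2=(R^2-B^2)e^{2i\alpha},
\]
and it advances $u$ by $\pi$ in time $3\pi E/(4\eps)$. All its orbits close, so a range of angles can only come from higher order terms.

\subsection{The precession of the ellipse}

Let $\partial^{-1}f$ be the $\tau$-primitive of $f-\av f$ with mean zero. For $I\in\{E,J,Z\}$ set
\[
\SR I=\av{\SD\partial^{-1}\SD\partial^{-1}\SD I},\qquad\text{and let}\qquad
\delta(R,B)=\frac38\int_{-\pi/2}^{\pi/2}\Im\frac{\SR Z}{Z}\,A^2\,du .
\]
The integral is taken along \eqref{eq:ellipse}. By rotation invariance it does not depend on $\alpha$.

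\begin{lemma}\label{lem:long}
Start at $\alpha=u=\tau=0$, with $(R,B)$ in a compact subset of $\{0<B<R\}$. For $0\le t\le C\eps^{-3}$, the quantities $R$ and $B$ change by $O(\eps)$, and
\[
\tau=t(1+O(\eps)),\qquad u=\frac{4\eps t}{3E}(1+O(\eps))+O(1),\qquad \alpha=\frac{8\eps^3t}{3\pi E}\,\delta+O(\eps).
\]
Here $E$ and $\delta$ are evaluated at the initial point.
\end{lemma}

\begin{proof}
Put $I_0=I$, $I_{n+1}=-\partial^{-1}\SD I_n$ and $\hat I=\sum_{n=0}^3\eps^nI_n$. Then
\[
(\partial_\tau+\eps\SD)\hat I=\eps\av{\SD I}+\eps^2\av{\SD I_1}+\eps^3\SR I+O(\eps^4).
\]
The first term vanishes because $I$ is a first integral of the averaged system. The reflection $\tau\mapsto\ell-\tau$ sends $(c,S)$ to $(-c,S)$. It commutes with $\SD$ and anticommutes with $\partial^{-1}$, so the second term vanishes too.

The involution $(\Gamma,P,\tau)\mapsto(\bar\Gamma,-\bar P,-\tau)$ anticommutes with both $\SD$ and $\partial^{-1}$, and it preserves $E$ and $J$. Hence the rotation invariant functions $\SR E$ and $\SR J$ are odd in $u$. They are also $\pi$-periodic in $u$, so their integrals against $A^2du$ over a period vanish.

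As long as $(R,B)$ stays in a slightly larger compact set, divide time into consecutive intervals of length $3\pi E/(4\eps)$, with $E$ evaluated at the start of each. On each interval $(\Gamma,P)$ is $O(\eps)$-close to an averaged orbit. So over one interval $u$ increases by $\pi+O(\eps)$, the quantities $\hat E$ and $\hat J$ change by $O(\eps^3)$, and $\frac12\arg\hat Z$ increases by $2\eps^2\delta+O(\eps^3)$. There are $O(\eps^{-2})$ intervals, and $\hat I=I+O(\eps)$. Thus $(R,B)$ moves by $O(\eps)$ and never leaves the larger set. Summing over the intervals gives the formulae.
\end{proof}

\begin{lemma}\label{lem:twist}
As $(R,B)\to(1,0)$,
\[
B^4\delta(R,B)\longrightarrow\frac{\pi(23-63\mu^2)}{144\mu}>0 .
\]
\end{lemma}

\begin{proof}
Positivity follows from $\mu^2\le\av{c^4}=\frac13$.

\emph{Step 1: reduction to the tip of the ellipse.}
The function $\SD Z$ is real-linear in $\Gamma$ and homogeneous of degree $-1$ in $A$. The operator $\SU$ changes these two degrees by $(1,-3)$, and $\ST$ changes them by $(-1,-1)$. Hence
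\[
\SR Z=\SR_3+O(|\Gamma|A^{-5}),\qquad \SR_3(\Gamma,P)=\av{\SU\partial^{-1}\SU\partial^{-1}\SD Z},
\]
where $\SR_3$ is cubic in $\Gamma$ and of degree $-7$ in $A$. For $|u|\le\pi/2$, $A^2$ is comparable to $u^2+B^2$. So the error term contributes $O(B^{-2})$ to $\delta$. Substituting $u=-Bx$ and using dominated convergence, we get
\[
B^4\delta\to\tfrac38\mathcal N,\qquad \mathcal N=\int_\R\Im\SR_3(1,x+i)\,|x+i|^2dx .
\]

\emph{Step 2: integration by parts.}
From now on $\Gamma=1$. Put $p=\cos\psi$ and $q=\sin\psi$. Then $J=Aq$ and $\SU=A^{-3}g\SV$, where $g=\sin\theta=Sp+c^2q$. Moreover $\Im\SD Z=2\lambda A^{-1}g+\SU(2A^2pq)=2\lambda A^{-1}f$, where
\[
f=g+3\mu g_1,\qquad g_1=q\big(c^4(2p^2-q^2)-p^2\big)+Sc^2p(p^2-2q^2),\qquad \av f=0 .
\]
The field $\SV$ annihilates $\theta$ and preserves $dA\,d\psi\,d\tau$. So $\SU$, like $\partial^{-1}$, is skew for the measure $A^3dA\,d\psi\,d\tau$. For $\chi\in C_c^\infty(0,\infty)$, homogeneity and four integrations by parts give
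\begin{equation}\label{eq:parts}
\mathcal N\!\int\frac{\chi(J)}{J^4}dJ=\iint\chi(J)\Im\SR_3\,A^3dA\,d\psi
=2\lambda\iint\av{f\,\partial^{-1}\SU\partial^{-1}\SU\chi(J)}A^2dA\,d\psi .
\end{equation}
There are no terms at infinity. Indeed, $\chi(J)$ is supported in a horizontal strip of the $P$-plane, the field $A^2\SU$ is bounded there, and the products being differentiated are $O(A^{-3})$.

We have
\[
\SV c=cS,\qquad \SV S=-2c^4,\qquad \SV p=-2c^2q,\qquad \SV q=2c^2p,\qquad \SV A=-SA .
\]
It follows that $\SU J=-A^{-2}\partial_\tau j_1$, where
\[
j_1=\tfrac23c^3(2p^2-q^2)-2cSpq .
\]
Next,
\[
A^5\,\SU(A^{-2}j_1)=g\Big(\tfrac23c^3S(4p^2+q^2)+(2c^5-6c)pq\Big)=-\partial_\tau j_2,
\]
where
\[
j_2=-\tfrac89S^3p^3+\big(\tfrac{14}9c^6-6c^2\big)p^2q+\big(4S+\tfrac49S^3\big)pq^2+\tfrac29c^6q^3 .
\]
Since $\av{j_1}=0$, we obtain
\[
\partial^{-1}\SU\partial^{-1}\SU\chi(J)=\chi'(J)A^{-5}j_2+\tfrac12\chi''(J)A^{-4}j_1^2
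\]
up to a function independent of $\tau$. That function does not contribute, as $\av f=0$. Insert this in \eqref{eq:parts}, substitute $A=J/q$, and integrate by parts in $J$. The result is
\[
\mathcal N=6\lambda\int_0^\pi q\av{Gf}\,d\psi,\qquad G=qj_2+j_1^2 .
\]

\emph{Step 3: evaluation.}
Using $S^2=1-c^4$,
\[
9G=-18c^2p^2q^2+c^6(16p^4-38p^2q^2+6q^4)+Spq\big((40+20c^4)q^2-(8+40c^4)p^2\big).
\]
By \eqref{eq:moments},
\begin{align*}
\av{Gg}&=\tfrac{q}{189}\,(-112p^4+284p^2q^2+30q^4),\\
\av{Gg_1}&=\tfrac{\mu q}{135}\,(-48p^6+180p^4q^2-102p^2q^4-42q^6).
\end{align*}
The integrals of $p^4q^2$, $p^2q^4$, $q^6$ over $(0,\pi)$ are $\frac\pi{16}(1,1,5)$. Those of $p^6q^2$, $p^4q^4$, $p^2q^6$, $q^8$ are $\frac\pi{128}(5,3,5,35)$. Hence
\[
\int_0^\pi q\av{Gf}\,d\psi=\frac{23\pi}{216}-\frac{7\pi\mu^2}{24},
\]
and multiplying by $\frac38\cdot6\lambda=\frac3{2\mu}$ gives the stated limit.
\end{proof}

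\subsection{An abundance of angles and proof of Theorem~\ref{thm:E}}

Start at $\alpha=u=\tau=0$, which is a seam, with $(R,B)=\sqrt E(\cos b,\sin b)$. By Lemma~\ref{lem:twist} and continuity there are $0<b_0<b_1<\pi/4$, $d\in\R$ and $\eta\in(0,1)$ such that, for $|E-1|\le\eta$,
\[
\delta/E>d+\pi\quad\text{at }b=b_0,\qquad \delta/E<d\quad\text{at }b=b_1 .
\]
Given a large real number $\Theta$, choose an integer $j$ with $\Theta-j\pi/2\in[d,d+\pi]$. Let $n$ be the least integer with $n\equiv1\pmod j$ and $n\ge\frac{3\pi}{8\ell}j^{3/2}$. Set $\eps=3\pi j/(8\ell n)$, so that $j\eps^2\to1$ as $\Theta\to\infty$.

Stop the solution when $\tau=n\ell$. By Lemma~\ref{lem:long}, at that moment
\[
u=\frac{j\pi}{2E}(1+o(1)),\qquad \alpha=\frac\delta E+o(1),
\]
uniformly for $(E,b)\in[1-\eta,1+\eta]\times[b_0,b_1]$. So for all large $\Theta$, Poincar\'e--Miranda gives initial data for which the solution ends with $u=j\pi/2$ and $\alpha=\Theta-j\pi/2$.

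At this endpoint $k'=0$, $T=P/A$ and $\Gamma\cdot P=0$, so it is a seam. The angle of the arc is the increase of $\arg P$, namely $j\pi/2+\alpha=\Theta$.

Both $\tau\bmod2\ell$ and $u\bmod\pi$ are continuous functions of the state. Over the doubled arc they wind $n$ and $j$ times respectively. Since $\gcd(n,j)=1$, the least period of the state is $2L$. Take $\Theta=\pi\omega/m$ and apply Lemma~\ref{lem:glue}.\qed

\section{Spiral shrinkers for curve diffusion flow}\label{sec:C}

Take $\sigma=1$, and write $\zeta=h+ia$ and $v=k'$. The state solves
\begin{equation}\label{eq:Csys}
\zeta'=i-ik\zeta,\qquad k'=v,\qquad v'=-\Re\zeta .
\end{equation}

\subsection{The base arc: an unwinding coil}

Let $\Lambda$ be large. For $(e,z)\in\R\times\C$, solve \eqref{eq:Csys} with
\[
k(0)=K:=\sqrt\Lambda\,\exp\big(\tfrac12\Lambda^2+e\big),\qquad
\zeta(0)=\frac1K+\frac z{\sqrt\Lambda},\qquad v(0)=\frac{a(0)}K .
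\]
The initial point is a seam when $z$ is real. The \emph{coil} with data $(e,z)$ is this solution up to the first zero $s_*$ of $k$. Put $\phi(s)=\int_0^sk$, $\phi_*=\phi(s_*)$ and
\[
D=\int_0^\infty \exp(it^2/2)\,dt=\sqrt{\pi/2}\,\exp(i\pi/4).
\]

\begin{lemma}\label{lem:coil}
Let $(e,z)$ range over a compact set. For large $\Lambda$ the zero $s_*$ exists and is simple, so it depends continuously on the data. Put $\xi=z\exp(-i\phi_*)/D$. There is an absolute constant $e_0$ such that, uniformly as $\Lambda\to\infty$,
\[
\phi_*=\tfrac{\sqrt\pi}2K^2(1+o(1)),\qquad
\sqrt\Lambda\,\zeta(s_*)=D(1+\xi+E),\qquad
-\Lambda\big(v(s_*)+\Lambda\big)=e+e_0-\tfrac\pi2\Im\xi+F,
\]
where $E=E(e,z)$ and $F=F(e,z)$ are continuous and $o(1)$.
\end{lemma}

\begin{proof}
Rotate the curve so that $\gamma=\zeta\exp(i\phi)$. Fix a large number $M$. The constants $C$, and those implicit in $O(\cdot)$, depend only on the compact set. The $o(1)$ terms may depend on $M$.

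\emph{The tightly wound part.}
Let $Z=\gamma+\nu/k$ be the centre of curvature. Then $Z(0)=z/\sqrt\Lambda$ and $|a|\le|Z|$. Put $p=a/k-v$ and $d=av/k$. Then $p(0)=0$ and $p'=(1-d)/k$. With $\bar k=K\exp(-p^2/2)$ we compute
\begin{equation}\label{eq:pvar}
\Big|\frac{dZ}{dp}\Big|=\frac{|v|}{k(1-d)},\qquad
\frac{d}{dp}\log\frac k{\bar k}=\frac{a(1-pv)}{k(1-d)},\qquad
\frac{d\phi}{dp}=\frac{k^2}{1-d}.
\end{equation}
Define $p_M>0$ by $\bar k(p_M)=M\sqrt\Lambda$, so that $\Lambda(p_M-\Lambda)=e-\log M+o(1)$.

Follow the solution as long as
\[
p\le p_M,\qquad \sqrt\Lambda|Z|\le|z|+1,\qquad \tfrac12\le k/\bar k\le2 .
\]
There $|a/k|\le C/(M\Lambda)$, $|v|\le1+p$ and $|d|\le C\sqrt\Lambda/\bar k\le C/M$. In particular $p$ increases. Since $\int_0^p(1+x)\bar k(x)^{-1}dx\le C/\bar k(p)$, the equations \eqref{eq:pvar} give
\[
\big|\sqrt\Lambda Z-z\big|+\big|\log(k/\bar k)\big|\le C\sqrt\Lambda/\bar k\le C/M .
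\]
For large $M$ this improves the last two of the three assumed bounds. So $p$ reaches $p_M$, at some $s_M$. At that point
\begin{gather}
t_M:=k/\sqrt\Lambda=M(1+O(1/M)),\qquad \sqrt\Lambda Z=z+O(1/M),\label{eq:sM}\\
-\Lambda(v+\Lambda)=e-\log M+O(1/M)+o(1).\label{eq:vM}
\end{gather}
Also $\phi(s_M)=\int_0^{p_M}(\bar k^2+O(\sqrt\Lambda\,\bar k))\,dp=\frac{\sqrt\pi}2K^2(1+o(1))$.

\emph{The Euler spiral.}
On the next stretch of length $3M/\sqrt\Lambda$ we have $|v'|\le|\gamma|\le CM/\sqrt\Lambda$, so $v=-\Lambda+o(1)$. Hence $k$ has a simple first zero at $s_*=s_M+(t_M+o(1))/\sqrt\Lambda$. In the variable $t=\sqrt\Lambda(s_*-s)$ we have $\phi=\phi_*-t^2/2+o(1)$. This proves the formula for $\phi_*$. Integrating the tangent gives, for some constant $w$,
\[
\sqrt\Lambda\exp(-i\phi_*)\gamma=w+\Phi(t)+o(1),\qquad \Phi(t)=i\int_t^\infty\exp(-ix^2/2)\,dx .
\]
Here $\Phi(0)=D$, and $\Phi(t)\exp(it^2/2)=1/t+O(t^{-3})$ as $t\to\infty$. Comparison with \eqref{eq:sM} shows that $w=D\xi+O(1/M)+o(1)$. Setting $t=0$ gives $E=O(1/M)+o(1)$.

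Finally, $v'=-h$ gives
\begin{align*}
\Lambda\big(v(s_M)-v(s_*)\big)&=\int_0^{t_M}\Re\big((w+\Phi(t))\exp(it^2/2)\big)\,dt+o(1)\\
&=\Re(D^2\xi)+\log M+e_0+O(1/M)+o(1).
\end{align*}
Add \eqref{eq:vM} and use $D^2=i\pi/2$. This gives $F=O(1/M)+o(1)$. Since $E$ and $F$ do not depend on $M$, which is arbitrarily large, both are $o(1)$.
\end{proof}

\subsection{Construction of a fundamental arc}

The system \eqref{eq:Csys} is invariant under \emph{reversal}, $(\zeta,k,v)(s)\mapsto(-\zeta,-k,v)(-s)$, and under \emph{mirroring}, $(\zeta,k,v)\mapsto(-\bar\zeta,-k,-v)$. Take four coils, with data $(e_j,z_j)$ and total turning $\phi_j$, such that
\begin{equation}\label{eq:data}
z_1,z_4\in\R,\qquad e_3=e_2,\qquad z_3=\bar z_2 .
\end{equation}
We run through coil 1, then coil 2 reversed, then coil 3 mirrored, then coil 4 mirrored and reversed. By \eqref{eq:data} both ends are seams, and the second and third pieces have the same state where they meet. Let $\zeta_j$, $v_j$ be the values at the end of coil $j$. The four pieces form a fundamental arc if
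\begin{equation}\label{eq:match}
\zeta_1+\zeta_2=0=\zeta_3+\zeta_4,\qquad v_1=v_2,\qquad v_3=v_4 .
\end{equation}
Its angle is $\phi_1-\phi_2-\phi_3+\phi_4$.

\begin{proposition}\label{prop:C}
For every $\Theta\in\R$ there is $\kappa\in(0,1)$ with the following property. For all large integers $N$ there is a fundamental arc of the above form with angle $\Theta$ and
\[
(2\phi_1,\ \phi_2+\phi_3,\ 2\phi_4)=2\pi N\,(1-\kappa,\ 1,\ 1+\kappa)+O(1).
\]
\end{proposition}

\begin{proof}
\emph{The limiting configuration.}
Write $\Theta=\Theta_0+l\pi$ with $\Theta_0\in(-\pi,0]$ and $l\in\Z$. For small $\kappa$ put
\[
\bar e_1=\tfrac12\log(1-\kappa),\qquad \bar e_2=0,\qquad \bar e_4=\tfrac12\log(1+\kappa).
\]
Let $\rho\ge1$, and let $r=(r_1,r_2,r_3,r_4)\in\C^2\times\R^2$ be small. Define $\xi_1,\dots,\xi_4$ by
\begin{gather*}
|\xi_2|=|\xi_3|=\rho,\qquad \Re\xi_2>0>\Re\xi_3,\qquad
\Im\xi_2=r_3-\bar e_1/\pi,\qquad \Im\xi_3=r_4-\bar e_4/\pi,\\
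\xi_1=r_1-2-\xi_2,\qquad \xi_4=r_2-2-\xi_3 .
\end{gather*}
None of these numbers is real. At $r=0$, an argument of $\xi_2\xi_3/(\xi_1\xi_4)$ is
\[
\Psi(\rho)=\Arg(\rho^2+2\xi_2)+\Arg(\rho^2+2\xi_3).
\]
As $\kappa\to0$ we have $\Psi(1)\to-\pi$. For fixed $\kappa$, as $\rho\to\infty$ we have $\rho^2\Psi(\rho)\to-\frac1\pi\log(1-\kappa^2)>0$. So we can fix $\kappa$, and then $\rho_1$, with $\Psi(1)<\Theta_0<\Psi(\rho_1)$. Choose continuous arguments $\beta_j(\rho,r)$ of $D\xi_j$ such that $\beta_2+\beta_3-\beta_1-\beta_4=\Psi$ at $r=0$.

\emph{The box.}
Define $\Lambda$ by $\frac{\sqrt\pi}2\Lambda\exp(\Lambda^2)=\pi N$, and put
\[
N_4=\lfloor(1+\kappa)N/2\rfloor,\qquad N_1=2N-2N_4+l .
\]
Fix a small $\eta>0$, independent of $N$. The unknowns are $\rho\in[1,\rho_1]$; the six real components of $r$, each in $[-\eta,\eta]$; the numbers $e_1,e_2,e_4$, with $|e_j-\bar e_j|\le\eta/2$; and $\alpha\in[-N^2,N^2]$. We use the coils with
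\[
z_1=(-1)^{N_1}|D\xi_1|,\qquad z_2=\bar z_3=|D|\rho\exp(i\alpha),\qquad z_4=|D\xi_4|,\qquad e_3=e_2 .
\]
These data satisfy \eqref{eq:data} and lie in a compact set independent of $N$. Let $E_j$, $F_j$ be their errors in Lemma~\ref{lem:coil}. Consider the following equations, each paired with one unknown:
\begin{align*}
\rho&:\quad \beta_2+\beta_3-\beta_1-\beta_4-\Theta_0=0,\\
e_1&:\quad \phi_1+\beta_1-\pi N_1=0,\\
e_2&:\quad \phi_2+\phi_3+\beta_2+\beta_3-2\pi N=0,\\
e_4&:\quad \phi_4+\beta_4-2\pi N_4=0,\\
\alpha&:\quad \alpha-\phi_2-\beta_2=0,\\
r_1&:\quad r_1+E_1+E_2=0,\\
r_2&:\quad r_2+E_3+E_4=0,\\
r_3&:\quad e_1-e_2+\tfrac\pi2\Im(\xi_2-\xi_1)+F_1-F_2=0,\\
r_4&:\quad e_4-e_2+\tfrac\pi2\Im(\xi_3-\xi_4)+F_4-F_3=0 .
\end{align*}
For large $N$, each left side has opposite signs on the two faces belonging to its unknown. For $\rho$ this holds because $\eta$ is small. For $e_1,e_2,e_4$ and $\alpha$ it follows from $\phi_j=\pi N(\exp(2e_j)+o(1))$. For the real and imaginary parts of $r_1,r_2$ it follows from $E_j=o(1)$. The left side for $r_3$ equals
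\[
\pi r_3-\tfrac\pi2\Im r_1+(e_1-\bar e_1)-e_2+o(1),
\]
and $\pi>\frac\pi2+1$. The same applies to $r_4$. By Poincar\'e--Miranda the equations have a solution.

\emph{Verification.}
The equations for $e_1,e_2,e_4,\alpha$ give $z_j\exp(-i\phi_j)=D\xi_j$ for all four $j$. Thus $\xi_j$ is the number $\xi$ of Lemma~\ref{lem:coil} for coil $j$. The equations for $r$ are then exactly \eqref{eq:match}. The angle is $\pi(N_1+2N_4-2N)+\Theta_0=\Theta$.
\end{proof}

\subsection{Geometric distinctness and proof of Theorem~\ref{thm:C}}

Apply Proposition~\ref{prop:C} with $\Theta=\pi\omega/m$. The zeros of $k$ divide $\R/2L\Z$ into four intervals. The integrals of $k$ over them are
\[
2\pi N\,(1-\kappa,\,-1,\,1+\kappa,\,-1)+O(1).
\]
For large $N$ the largest of these occurs only once, and its negative does not occur. So $2L$ is the least period, and $k(s_0-s)\equiv-k(s)$ is impossible. Lemma~\ref{lem:glue} gives a shrinker of type $(\omega,m)$. The similarity invariant $\int|k|\,ds$ equals $8\pi mN+O(1)$, so infinitely many of these shrinkers are pairwise non-similar.\qed

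\section{Jellyfish expanders for the ideal flow}\label{sec:I}

\subsection{The ODE and the base wave}

Following \cite{AMWW20,AW26}, we use the vector
\[
\SQ=-\big(kk''-\tfrac12k'^2+ik'''\big)T .
\]
Equation \eqref{I} says that $\SQ'=i\sigma hT$. Let $\sigma=\eps^2$. Where $\SQ\neq0$, write
\[
\SQ=A^4e^{i\psi},\qquad \vartheta=\theta-\psi,\qquad \kappa_j=A^{-j}\partial_s^{j-1}k,\qquad \Gamma=\eps\gamma=e^{i\psi}(X+iY).
\]
Then $\kappa_4=\sin\vartheta$, and $(\vartheta,\kappa_1,\kappa_2,\kappa_3)$ lies on the smooth hypersurface
\[
\Sigma=\{\kappa_1\kappa_3-\tfrac12\kappa_2^2+\cos\vartheta=0\}.
\]
Put $g=A^{-5}(X\sin\vartheta-Y\cos\vartheta)$ and $dt=A\,ds$. Then \eqref{I} becomes
\begin{equation}\label{eq:Isys}
\begin{gathered}
\dot A=-\tfrac\eps4Ag\sin\vartheta,\qquad \dot\psi=\eps g\cos\vartheta,\qquad
\dot X+i\dot Y=\eps A^{-1}e^{i\vartheta}-i\dot\psi(X+iY),\\
\dot\vartheta=\kappa_1-\dot\psi,\qquad \dot\kappa_j=\kappa_{j+1}-j\kappa_j\dot A/A\quad(j=1,2,3).
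\end{gathered}
\end{equation}
The reversing involution changes the signs of $X$, $\vartheta$ and $\kappa_2$. At $\eps=0$ the variables $z=(X,Y,A)$ are constant and $\vartheta^{(4)}=\sin\vartheta$.

\begin{lemma}\label{lem:wave}
The equation $\vartheta^{(4)}=\sin\vartheta$ has a non-zero odd periodic solution $\vartheta_0$ in $\Sigma$, with $|\vartheta_0|<\pi/2$. Its orbit $\mathcal O$ is hyperbolic in $\Sigma$. If $\av\cdot$ denotes the mean over a period, then
\[
\beta:=\av{\cos^2\vartheta_0}/\av{\sin^2\vartheta_0}>1 .
\]
\end{lemma}

\begin{proof}
For $\alpha\in(0,\pi/2)$ solve $\ddot\vartheta=-w$, $\ddot w=-\sin\vartheta$ with
\[
\vartheta(0)=\alpha,\qquad w(0)=\sqrt{2\cos\alpha},\qquad \dot\vartheta(0)=\dot w(0)=0 .
\]
This solution is even and lies in $\Sigma$. While $\vartheta$ and $w$ are both positive, both are strictly concave and decreasing. So one of them reaches zero in finite time, and does so transversally. The conditions that $\vartheta$ vanishes first, and that $w$ vanishes first, are therefore open in $\alpha$. The former holds for $\alpha$ near $0$ and the latter for $\alpha$ near $\pi/2$. Hence for some $\alpha$ they vanish together. That solution is odd about the common zero, so it is periodic. Translate it to obtain $\vartheta_0$.

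The linearised equation is $y^{(4)}=y\cos\vartheta_0$, and $\min\cos\vartheta_0>0$. A solution whose four initial values are positive grows exponentially. So some Floquet multiplier has modulus greater than one. The flow direction and the first integral defining $\Sigma$ account for two multipliers equal to $1$, and the product of all four is $1$. This proves hyperbolicity.

Finally, integration by parts and the equation of $\Sigma$ give
\[
\av{\sin^2\vartheta_0}=\av{\dot\kappa_3\sin\vartheta_0}=-\av{\kappa_1\kappa_3\cos\vartheta_0}
=\av{\cos^2\vartheta_0}-\tfrac12\av{\kappa_2^2\cos\vartheta_0}<\av{\cos^2\vartheta_0}.\qedhere
\]
\end{proof}

Let $2\ell$ be the least period of $\vartheta_0$, and let $\tau\in\R/2\ell\Z$ be its time parameter. Extend $\tau$ to a neighbourhood of $\mathcal O$ by nearest point projection in $\R^4$. The involution sends $\tau$ to $-\tau$.

Below, $z$ will stay in a fixed compact subset of $\{A>0\}$. Cut off the $\eps$-terms of \eqref{eq:Isys} outside a neighbourhood of this set, using a function that is even in $X$. We may then regard $z$ as a point of a torus $\mathbb T^3$. At $\eps=0$ the compact invariant manifold $\mathbb T^3\times\mathcal O$ is normally hyperbolic. Under a $C^1$-small perturbation such a manifold persists as a $C^1$-close invariant manifold, which consists of all points whose full orbits stay in a fixed neighbourhood \cite{F71}, \cite[Theorem 4.1]{HPS77}.

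Call this manifold $\mathcal M_\eps$. It is a graph over $(z,\tau)$, and by its characterisation it is invariant under the involution. Consequently:
\begin{equation}\label{eq:Iseam}
\text{a point of $\mathcal M_\eps$ with $X=0$ and $\tau\in\ell\Z$ is a seam, and has $\vartheta=0$.}
\end{equation}
On $\mathcal M_\eps$ we have $\dot\tau=1+o(1)$ and $\vartheta=\vartheta_0(\tau)+o(1)$ as $\eps\to0$, so averaging applies.

\subsection{An abundance of angles}

Put $\mu=\av{\cos\vartheta_0}>0$, $c_2=\av{\cos^2\vartheta_0}$ and $s_2=\av{\sin^2\vartheta_0}$. In the slow time $\eps t$, the averaged system is
\[
\dot\Gamma=\mu A^{-1}e^{i\psi},\qquad (A^4)^{\textstyle\cdot}=-s_2X/A,\qquad \dot\psi=-c_2Y/A^5 .
\]
Let $r=|\Gamma|$. Differentiation shows that
\[
R^2=r^2+2\mu A^4/s_2\qquad\text{and}\qquad b=-\frac YR\Big(1-\frac{r^2}{R^2}\Big)^\beta
\]
are constant. The system is invariant under multiplying $\Gamma$, $A$ and time by $\rho$, $\rho^{1/2}$ and $\rho^{3/2}$ respectively.

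Take $R=1$, and let $w(r)=r(1-r^2)^\beta$ and $0<b<\max w$. Then $Y=-br/w$, and $r$ oscillates between the two simple roots $r_\pm$ of $w=b$. The variable $X$ changes sign exactly at these turning points. Since $Y<0$, between consecutive turning points $\psi$ and $\arg\Gamma$ increase by the same amount,
\[
\Psi(b)=\int_{r_-}^{r_+}\frac{b\,dr}{r\sqrt{w^2-b^2}} .
\]

\begin{lemma}\label{lem:apsis}
We have $\Psi(b)\to\pi/2$ as $b\to0$, and $\Psi(b)\to\pi/\sqrt{2+1/\beta}>\pi/\sqrt3$ as $b\to\max w$.
\end{lemma}

\begin{proof}
Put $e(r)=d\log w/d\log r=1-2\beta r^2/(1-r^2)$. At the maximum of $w$ we have $de/d\log r=-(2+1/\beta)$. Taylor expansion in $\log r$ gives the second limit.

As $b\to0$, any compact subinterval of $(0,1)$ contributes $O(b)$. Near either end substitute $b/w=\sin\chi$. The integrand becomes $|d\chi/e(r)|$, and the range of $\chi$ tends to $(0,\pi/2)$. Now $e\to1$ as $r\to0$, and $|e|\to\infty$ as $r\to1$. This gives the first limit.
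\end{proof}

\subsection{Dihedral gluing and proof of Theorem~\ref{thm:I}}

Let $\Theta=\pi\omega/m$. All arcs below start on $\mathcal M_\eps$ with $X=\tau=\psi=0$.

\emph{Large angles.}
The intervals $(j/2,j/\sqrt3\,]$ with $j\ge7$ cover $(7/2,\infty)$. So if $\omega/m>7/2$, Lemma~\ref{lem:apsis} gives $j$ and $b_0<b_1$ with $j\Psi(b_0)<\Theta<j\Psi(b_1)$.

Start the averaged system at an outer turning point. By scaling, we may parametrise these initial data by $b$ and the slow time $\ST$ between consecutive turning points. Let $(\ST,b)\in[1-\eta,1+\eta]\times[b_0,b_1]$ with $\eta$ small. At slow time $j$, the function $X$ has strictly opposite signs on the two $\ST$-faces, and $\psi-\Theta$ has strictly opposite signs on the two $b$-faces.

Let $n$ be a large prime and put $\eps=j/(n\ell)$. Stop the true solution at $\tau=n\ell$. By averaging, the same sign conditions hold for it. Poincar\'e--Miranda and \eqref{eq:Iseam} give a fundamental arc with angle $\Theta$.

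Over the doubled arc $\tau$ winds $n$ times, so the least period of the state is $2L$ or $2L/n$. In the second case $r$ would vary by only $O(\eps)$, whereas it stays close to a non-constant averaged solution. So Lemma~\ref{lem:glue} gives an expander of type $(\omega,m)$. Since $\int|k|\,ds\to\infty$ as $n\to\infty$, infinitely many of these expanders are pairwise non-similar.

\emph{Small angles.}
Put $\eps=\Theta$, start with $Y=-r$ and amplitude $A$, and stop at $\tau=\ell$. By \eqref{eq:Isys}, the final values are
\[
X=\frac{\eps\ell}A\Big(\mu-c_2\frac{r^2}{A^4}+o(1)\Big),\qquad \psi=\eps\ell\Big(c_2\frac r{A^5}+o(1)\Big).
\]
The functions $r^2/A^4$ and $r/A^5$ are coordinates on the quadrant $r,A>0$. Apply Poincar\'e--Miranda on a box in these coordinates around $(\mu/c_2,\,1/(\ell c_2))$. For small $\Theta$ we obtain a fundamental arc with angle $\Theta$.

Over the doubled arc $\tau$ winds once, so Lemma~\ref{lem:glue} applies. Also $\eps h=r\cos\vartheta_0+o(1)>0$. Hence $\arg\gamma$ is strictly increasing, and its total increase equals that of $\theta$, which is $2\pi\omega$. For $\omega=1$ the curve is therefore embedded.\qed

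\medskip
For each $m$ there are infinitely many large $\omega$ coprime to $m$. So Theorems~\ref{thm:E}, \ref{thm:C} and \ref{thm:I} imply Theorem~\ref{thm:main}.

\section{Stable jellyfish}\label{sec:S}

\subsection{The linearised flow}

Divide an elastic flow by $(1+4\sigma t)^{1/4}$ and use the time $\frac1{4\sigma}\log(1+4\sigma t)$. The resulting \emph{rescaled flow} has speed $k''+\frac12k^3-\sigma h$ in the direction $-\nu$. Under the variation $-u\nu$,
\[
\delta(ds)=ku\,ds,\qquad \delta\theta=-u',\qquad \delta k=-u''-k^2u,\qquad \delta h=u-au' .
\]
So the linearisation at a profile is $u_t=-\SL u$, with
\begin{equation}\label{eq:L}
\SL u=u''''+\tfrac52(k^2u')'+\big(4kk''+3k'^2+\tfrac32k^4\big)u+\sigma(u-au').
\end{equation}
Rotation invariance gives $\SL a=0$.

Suppose the coefficients have period $\Pi$. The \emph{Bloch space} $\mathcal H_\xi$ consists of the complex functions with $u(s+\Pi)=e^{i\xi}u(s)$, with the $L^2$ norm over one period. On $\mathcal H_\xi$ the operator has compact resolvent. By G\aa rding's inequality, its eigenvalues in any left half-plane lie in a bounded set, locally uniformly in the coefficients. They vary continuously with $\xi$, $\Pi$ and the coefficients. We always count them with algebraic multiplicity. All operators below commute with $u(s)\mapsto\overline{u(-s)}$, which preserves $\mathcal H_\xi$. So their non-real eigenvalues on $\mathcal H_\xi$ come in conjugate pairs.

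\subsection{The base arc: half a lemniscate}

Let $r''=-2r^3$ with $r(0)=1$, $r'(0)=0$. Then $r'^2=1-r^4$. If $\varpi/2$ is the first positive zero of $r$, then $r(s+\varpi)=-r(s)$. The lemniscate is the profile
\[
k=3r,\qquad h=r^3,\qquad a=rr',\qquad \sigma=\tfrac{15}2 .
\]
On $[0,\varpi]$ it is a fundamental arc with angle $0$. Note that $a'=1-3r^4$ and $a''=-12r^2a$.

Put $Hu=u''+12r^2u$, and define
\begin{align*}
\SL_\beta u&=(Hu)''+\beta\big(r^2Hu-au'+a'u\big)\\
&=u''''+(12+\beta)r^2u''+(48-\beta)au'+\big(24+\beta+9(\beta-8)r^4\big)u .
\end{align*}
At the lemniscate, \eqref{eq:L} is $\SL_{21/2}$. The operator $\SL_8u=u''''+20(r^2u')'+32u$ is self-adjoint. In this subsection $\Pi=\varpi$.

\begin{lemma}\label{lem:floquet}
For $8\le\beta<24$, the Floquet multipliers of $\SL_\beta u=0$ are $1,1,\rho,\rho^{-1}$ with $\rho\ge1$. If $\beta>8$, then $\rho>1$.
\end{lemma}

\begin{proof}
Let $f=Hu$. Since $(au'-a'u)'=af$, we have
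\[
(\SL_\beta u)'=f'''+\beta r^2f'+\beta rr'f=:\mathcal Kf .
\]
So $H$ maps $\ker\SL_\beta$ into $\ker\mathcal K$. The kernel of this map is spanned by $a$, so the map is onto by a dimension count. By the classical formula for products of solutions of a second order equation, $\ker\mathcal K$ is spanned by the products of solutions of
\[
y''+\tfrac\beta4r^2y=0 .
\]
If this Hill equation has multipliers $\zeta^{\pm1}$, then those of $\SL_\beta u=0$ are $1,1,\zeta^{\pm2}$.

Let $y_1,y_2$ be its solutions with initial data $(1,0)$ and $(0,1)$. The potential is even, so $\zeta+\zeta^{-1}=4(y_1y_2')(\varpi/2)-2$; see \cite[Chapter 1]{MW66}. For $\beta=8$ we have $y_1=r$, and so $\zeta=-1$. For $\beta=24$ we have $y_2=-r'/2$ and $y_2'=r^3$.

Let $8<\beta<24$. By Sturm comparison with these two cases, $y_2'>0$ on $[0,\varpi/2]$, and $y_1$ has a zero in $(0,\varpi/2)$. By Sturm separation $y_1$ has no second zero in $[0,\varpi/2]$. Thus $y_1(\varpi/2)<0$, and $\zeta+\zeta^{-1}<-2$.
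\end{proof}

\begin{lemma}\label{lem:form}
On each $\mathcal H_\xi$, the operator $\SL_8$ is non-negative, and $\SL_{21/2}$ has at most one eigenvalue in the closed left half-plane.
\end{lemma}

\begin{proof}
Given real functions $w$, $V$ and $D>0$, put
\[
G=\tfrac12(D''+wD),\qquad R=V-(G/D)^2-(G'/D)' .
\]
Expanding the square gives the identity
\begin{multline}\label{eq:square}
|u''|^2-w|u'|^2+V|u|^2=\Big|u''-\frac{D'}Du'+\frac GDu\Big|^2+R|u|^2\\
+\Big(\frac{D'|u'|^2-2G\Re(\bar uu')+G'|u|^2}{D}\Big)' .
\end{multline}
Write $x=r^4\in[0,1]$. For $\SL_8$ we have $w=20r^2$ and $V=32$. The choice $D=1+x$ gives $G=16r^2$ and $R=0$. So $\SL_8\ge0$.

The form $Q(u)=\Re(\SL_{21/2}u,u)$ corresponds to $w=\frac{45}2r^2$ and $V=\frac14(153+45x)$. The choice $D=1+x$ gives $G=\frac14r^2(69+5x)$ and
\[
16D^2(R+5)=140-485x+530x^2+515x^3 .
\]
This is positive, because $485^2<4\cdot140\cdot530$. Hence
\begin{equation}\label{eq:Q1}
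Q(u)\ge-5\|u\|^2\qquad\text{for all smooth }u\in\mathcal H_\xi .
\end{equation}
On $(-\varpi/2,\varpi/2)$ we may instead take $D=r$. This gives $G=\frac{41}4r^3$ and $R=\frac{15}2-\frac{25}{16}x$. If $u\in\mathcal H_\xi$ is smooth and $u'(\varpi/2)=0$, then also $u'(-\varpi/2)=0$, and the boundary terms from \eqref{eq:square} vanish. Hence
\begin{equation}\label{eq:Q2}
Q(u)\ge\tfrac{95}{16}\|u\|^2\qquad\text{if }u'(\varpi/2)=0 .
\end{equation}

Two eigenvalues in the closed left half-plane would give a two-dimensional invariant subspace on which the trace of $\SL_{21/2}$ has non-positive real part. This subspace has an orthonormal basis $u_1,u_2$ with $u_2'(\varpi/2)=0$. By \eqref{eq:Q1} and \eqref{eq:Q2}, the real part of the trace is $Q(u_1)+Q(u_2)\ge\frac{15}{16}$, a contradiction.
\end{proof}

Call an operator \emph{spectrally stable} if all its eigenvalues on all the spaces $\mathcal H_\xi$, $|\xi|\le\pi$, have positive real part, except for a simple eigenvalue $0$ on $\mathcal H_0$. This property persists when $\Pi$ is replaced by a multiple, since the new Bloch spaces are finite sums of the old ones.

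\begin{proposition}\label{prop:lemn}
The operator $\SL_{21/2}$ is spectrally stable.
\end{proposition}

\begin{proof}
For $\xi=0$, use $\SL_{21/2}a=0$ and Lemma~\ref{lem:form}. Let $0<|\xi|\le\pi$. By Lemma~\ref{lem:floquet}, $0$ is not an eigenvalue of $\SL_\beta$ on $\mathcal H_\xi$ for any $\beta\in[8,\frac{21}2]$. As $\beta$ varies, eigenvalues can therefore meet the imaginary axis only in conjugate pairs. So the number of eigenvalues in the closed left half-plane has constant parity. By Lemma~\ref{lem:form} this number is zero at $\beta=8$, and at most one at $\beta=\frac{21}2$. Hence it is zero there too.
\end{proof}

\subsection{An abundance of stable arcs}

\begin{proposition}\label{prop:near}
For small $|\Theta|$ there is a fundamental arc of \eqref{E} with $\sigma=\frac{15}2$ and angle $\Theta$. It depends smoothly on $\Theta$, and is the half lemniscate at $\Theta=0$. Its operator \eqref{eq:L}, with $\Pi=2L$, is spectrally stable.
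\end{proposition}

\begin{proof}
\emph{Existence.}
Start at a seam with a fixed tangent direction, and consider the map
\[
\big(h(0),k(0),L\big)\longmapsto\big(a(L),k'(L),\theta(L)-\theta(0)\big).
\]
Take a vector in the kernel of its derivative at $(1,3,\varpi)$. The corresponding variation has normal part $-u\nu$, where $u$ is even and $\SL_{21/2}u=0$. Let $wT$ be the tangential part of the variation of the endpoint. At the endpoint,
\[
\delta\theta=kw-u',\qquad \delta a=w-h\,\delta\theta,\qquad \delta(k')=k''w-u'''-k^2u' .
\]
All three vanish, so $u'(\varpi)=u'''(\varpi)=0$. Thus $u$ is also even about $\varpi$, and so it is $2\varpi$-periodic. By Proposition~\ref{prop:lemn} it is a multiple of the odd function $a$. Hence $u=0$. It follows that $\delta h(0)=\delta k(0)=0$, and then $\delta L=0$ because $k(\varpi)\ne0$. The inverse function theorem now gives the arcs.

\emph{Stability.}
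Let $\SL^\Theta$ be the operator of the arc. By Proposition~\ref{prop:lemn} and continuity of eigenvalues, there are $\xi_0\in(0,\pi)$ and a disc centred at $0$ with the following properties for small $|\Theta|$. For $\xi_0\le|\xi|\le\pi$, all eigenvalues have positive real part. For $|\xi|\le\xi_0$, exactly one eigenvalue $\lambda(\xi)$ lies in the disc, and all the others have positive real part.

The function $\lambda$ is continuous. It is real by conjugation symmetry, and $\lambda(0)=0$ because $\SL^\Theta a=0$. We must show that $\lambda(\xi)>0$ for $\xi\neq0$.

The monodromy of $\SL^\Theta u=0$ has determinant $1$ and has the eigenvalue $1$. By reflection it is conjugate to its inverse. By Lemma~\ref{lem:floquet} and continuity it has an eigenvalue off the unit circle, and so a reciprocal pair of them. The fourth eigenvalue is therefore $1$. In particular $e^{i\xi}$ is not a multiplier for $0<|\xi|\le\xi_0$, which means that $\lambda(\xi)\ne0$ there. Since $\lambda(\pm\xi_0)>0$, the claim follows.
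\end{proof}

\subsection{Dihedral gluing and proof of Theorem~\ref{thm:S}}

Take $\Theta=\pi\omega/m$ small and positive. The curvature is $C^1$-close to $3r$, so it has exactly two zeros on $\R/2L\Z$, both simple. Hence $2L$ is its least period, and Lemma~\ref{lem:glue} gives an expander of type $(\omega,m)$.

Let $\gamma$ be this curve, or any cover of the lemniscate. By Propositions~\ref{prop:lemn} and \ref{prop:near}, the spectrum of $\SL$ on functions on $\gamma$ lies in the open right half-plane, except for the simple eigenvalue $0$ with eigenfunction $a$.

Nearby curves are normal graphs $\gamma-u\nu$. For these, the rescaled flow takes the form $u_t+A(u)u=F(u)$. Here $A(u)=b(s,u,u')\partial_s^4$ with $b>0$ smooth, and $F$ is a smooth function of $(s,u,u',u'',u''')$. We work in $L^p$ with $p>5$, so that the trace space $W^{4-4/p,p}$ embeds in $C^3$. Then $A$ and $F$ are $C^1$ on the trace space near $0$, and $A(0)=\partial_s^4$ has maximal $L^p$-regularity.

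In this setting we can use the theorem of Pr\"uss, Simonett and Zacher \cite[Theorem 2.1]{PSZ09}. Its hypotheses are that the equilibria near $0$ form a $C^1$ manifold with tangent space $\ker\SL$, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum has positive real part. Its conclusion is that solutions starting near $0$ exist for all time, stay near $0$, and converge exponentially in the trace space to an equilibrium.

Only the first hypothesis remains to be checked. The rotations of $\gamma$ form a curve of equilibria tangent to $a$. By Lyapunov--Schmidt reduction, all nearby equilibria lie on a single $C^1$ curve, so there are no others.

Thus every nearby solution of the rescaled flow converges exponentially to a rotation of $\gamma$. Parabolic smoothing and interpolation give convergence in $C^\infty$. Hence $\gamma$ is dynamically stable.\qed

\end{document}
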